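\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qq}{\Q(q)}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Um}{\mathbf{U}^-}
\newcommand{\Vm}{\mathbf{V}^-}
\newcommand{\UA}{{}_{\bbA}\mathbf{U}^-}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
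\newcommand{\ve}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Canonical bases for $\gl(m|1)$ from type $A$]
{Canonical bases for quantum $\gl(m|1)$ from the root vectors of quantum $\fsl(m+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clark's theorem that the negative half of quantum $\gl(m|1)$
has a crystal basis and a canonical basis, that the latter is independent of the choice
of PBW basis, and that it descends to Kac modules and simple polynomial modules.
We take our root vectors from quantum $\fsl(m+1)$, whose negative half agrees with that
of $\gl(m|1)$ in degree at most one in the odd generator. We then recover the crystal
bases of the modules by an argument in rank one. The proof uses no grand loop, no odd
reflections, and no earlier result on crystal or canonical bases of superalgebras.
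\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
There are two classical algebraic routes to the canonical basis of a quantum group of
finite type. Kashiwara \cite{Ka} builds crystal bases of the algebra and of its integrable
modules in one simultaneous induction, the grand loop, and then lifts them. Lusztig
\cite{Lu1} uses the braid group to produce many PBW bases, and compares them by a
calculation in rank two; an elementary account of this route is given by Tingley \cite{Tin}.

An isotropic odd simple root obstructs both routes. Finite-dimensional modules are no
longer semisimple, and the odd root has no braid automorphism.

\subsection{}
Much is nevertheless known for $\gl(m|n)$. Crystal bases were found by Benkart, Kang and
Kashiwara \cite{BKK} for polynomial modules, and by Kwon \cite{Kw} for Kac modules.
Bar-invariant bases of the half algebra were obtained by Clark, Hill and Wang \cite{CHW}
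from quantum shuffles, and by Du and Gu \cite{DG} from quantum Schur superalgebras. Du and
Gu also proved that for $n=1$ their basis descends to the simple polynomial modules. More
recently, Jang, Kwon and Uruno \cite{JKU} used the crystals of Kac modules to construct a
crystal basis of the half algebra for all $m$ and $n$.

The complete picture for $\gl(m|1)$ is due to Clark \cite{Cl}. His proof starts from the
crystals of \cite{BKK} and runs a truncated grand loop to obtain a crystal basis of the
negative half $\Um$. He compares this with the crystals of \cite{Kw}, and globalizes it by
means of the almost orthonormal bases of \cite{CHW}. This determines the relation to the
bases of \cite{CHW} up to signs. To remove the signs, he constructs braid isomorphisms
between the quantum groups attached to all the Dynkin diagrams of $\gl(m|1)$, checking the
defining relations and the braid relations case by case. See \cite{Li} for seminar notes
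on this subject.

\subsection{}
The purpose of this paper is to give a simpler proof of the two main theorems of \cite{Cl}.
The notation in the statements is recalled in Section \ref{sec:setup}.

\begin{thma}
Let $\Um$ be the negative half of $\UU_q(\gl(m|1))$ for the standard simple roots.
\begin{enumerate}
\item Let $L(\infty)$ be the $\cA$-span of the elements $\tf_{i_1}\cdots\tf_{i_r}1$, and
let $B(\infty)$ be the set of their nonzero classes modulo $qL(\infty)$. Then
$(L(\infty),B(\infty))$ is a crystal basis of $\Um$.
\item Reduction modulo $q$ maps $\UA\cap L(\infty)\cap\overline{L(\infty)}$ isomorphically
onto $\Z B(\infty)$. If $G$ denotes the inverse map, then $\cB=G(B(\infty))$ is a
bar-invariant $\bbA$-basis of $\UA$.
\item Let $M$ be a Kac module $K(\lambda)$ with $\lambda\in P^+$, or a simple module
$V(\lambda)$ with $\lambda\in P^{++}$, such as a simple polynomial module. Let $v$ be its
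highest weight vector. Then $x\mapsto xv$ maps $\set{x\in\cB\mid xv\neq0}$ bijectively onto
a bar-invariant basis of $M$. This basis is the globalization of the crystal basis of $M$
given in \cite{Kw} or \cite{BKK}, and the crystal lattice is $L(\infty)v$.
\end{enumerate}
\end{thma}

\begin{thmb}
For each total order $<$ on the simple roots, the canonical basis $\cB(<)$ attached to the
PBW basis of \cite{CHW} is equal to $\cB$.
\end{thmb}

Our starting point is that the presentations of $\Um$ and $\UU_q^-(\fsl(m+1))$ differ only
in a relation of degree two in the last generator $F_m$. The two algebras therefore agree
in degrees zero and one. This was noticed for $m=3$ in \cite[\S5.2]{Cl}, where it serves to
compute an example. Now every root vector has degree at most one in $F_m$. So do all the
relations needed to compare two PBW bases, except for the vanishing of the square of an
odd root vector, and this takes one line in rank two. We may therefore use Lusztig's root
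vectors for $\fsl(m+1)$ as they stand, and no braid operator on a superalgebra is needed.

Lusztig's route then gives Theorem B and the first two parts of Theorem A. It also shows
that each left ideal $\Um F_i^n$ is spanned by a subset of $\cB$. A short argument with
$\fsl(2)$-strings proves that $\cB$ induces crystal bases on the relevant quotients of
$\Um$, and this in turn proves that the expected presentation of $V(\lambda)$ defines a
simple module. Thus the existence theorems of \cite{BKK,Kw} for $\gl(m|1)$ come out of the
proof, and are not used in it.

\subsection{}
Apart from definitions, we import the triangular decomposition of $\UU_q(\gl(m|1))$ and
standard facts about ordinary quantum groups of type $A$. The facts concerning root vectors
are stated in Section \ref{subsec:typeA}.

Several steps adapt known arguments. The plan of Sections \ref{sec:PBW} and
\ref{sec:crystal} is Lusztig's, as presented in \cite{Tin}, and the induction along braid
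moves in Proposition \ref{prop:roots} is taken from \cite[\S3]{Tin}. Clark applies this plan
to $\gl(m|1)$ in \cite[\S4.5]{Cl}, where he also shows that rank two subsystems with two odd
simple roots do not occur. The basis in Lemma \ref{lem:odd} goes back to \cite{Kh} and
\cite[\S8]{CHW}. The descending induction in Proposition \ref{prop:ideals} is that of
\cite[\S7]{Ka}. Lemma \ref{lem:evenmod} is in the spirit of the criterion for crystal bases
in \cite{EK}, and Lemma \ref{lem:oddmod} sharpens a computation made for large $\lambda$ in
\cite[\S3.2]{Cl}.

\subsection{}
The sections are arranged as follows.

In Section \ref{sec:setup}, we fix notation and define the algebra, the modules, and the
Kashiwara operators.

In Section \ref{sec:PBW}, we transfer the root vectors from type $A_m$ and show that they
give PBW bases of $\Um$, all of which agree modulo $q$.

In Section \ref{sec:crystal}, we construct the canonical and crystal bases of $\Um$, and
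prove parts (1) and (2) of Theorem A together with Theorem B.

In Section \ref{sec:modules}, we treat the modules and finish the proof of Theorem A.
Section \ref{sec:examples} illustrates the construction in ranks two and three.

\section{Quantum $\gl(m|1)$ and its modules}\label{sec:setup}

This section collects the definitions. Our conventions agree with those of \cite{Cl}.

\subsection{Roots and weights}
Let $I=\set{1,\ldots,m}$. The weight lattice $P$ has an orthogonal basis
$\epsilon_1,\ldots,\epsilon_{m+1}$, with $(\epsilon_k,\epsilon_k)=1$ for $k\leq m$ and
$(\epsilon_{m+1},\epsilon_{m+1})=-1$. The simple roots are
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\in I$. Their inner products are those of type
$A_m$, except that $(\alpha_m,\alpha_m)=0$. The set $\Phi^+$ of positive roots consists of
\[
[a,b]=\alpha_a+\cdots+\alpha_b\qquad(1\leq a\leq b\leq m),
\]
and we identify it with the set of positive roots of type $A_m$. The root $[a,b]$ is odd if
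$b=m$ and even otherwise. We write $p$ for parity, so $p(i)=\delta_{im}$.

Define $h_i$ in the dual lattice $P^\vee$ by $\ang{h_i,\lambda}=(\alpha_i,\lambda)$, and
abbreviate $\lambda_i=\ang{h_i,\lambda}$. Set
\[
P^+=\set{\lambda\in P\mid\lambda_i\geq0\text{ for }i<m},\qquad
P^{++}=\set{\lambda\in P^+\mid\lambda_m\geq0}.
\]
A weight $\lambda=\sum c_k\epsilon_k$ is \emph{polynomial} if all $c_k\geq0$. Since
$\lambda_m=c_m+c_{m+1}$, the polynomial weights in $P^+$ lie in $P^{++}$.

\subsection{The algebra}
Let $\bbA=\Z[q,q^{-1}]$, and let $\cA\subset\Qq$ be the local ring at $q=0$. We write
$[n]=(q^n-q^{-n})/(q-q^{-1})$ and $x^{(n)}=x^n/[n]!$, and we put
\[
[x,y]_q=xy-qyx,\qquad S(x,y)=x^2y-[2]xyx+yx^2.
\]
The superalgebra $\UU=\UU_q(\gl(m|1))$ over $\Qq$ has generators $E_i,F_i$ of parity $p(i)$
and weights $\alpha_i,-\alpha_i$, and even generators $q^h$ for $h\in P^\vee$. We denote the
weight of $x$ by $|x|$, and set $K_i=q^{h_i}$. The relations are $q^0=1$,
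$q^hq^{h'}=q^{h+h'}$, $q^hxq^{-h}=q^{\ang{h,|x|}}x$,
\[
E_iF_j-(-1)^{p(i)p(j)}F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},
\]
and the following relations together with their counterparts for the $E_i$:
\begin{equation}\label{eq:serre}
\begin{gathered}
F_iF_j=F_jF_i\quad(|i-j|>1),\qquad S(F_i,F_j)=0\quad(i<m,\ |i-j|=1),\\
F_m^2=0.
\end{gathered}
\end{equation}
There is a triangular decomposition $\UU\cong\Um\otimes\UU^0\otimes\UU^+$, in which $\Um$ is
the algebra on the $F_i$ with defining relations \eqref{eq:serre}; see \cite{Ya}. Let $\UA$
be the $\bbA$-subalgebra generated by the $F_i^{(n)}$. The bar involution is the
$\Q$-algebra automorphism of $\Um$ which fixes each $F_i$ and inverts $q$. It commutes with
the $\Qq$-linear anti-automorphism $\tau$ which fixes each $F_i$.

Moving $E_i$ through a monomial gives
\begin{equation}\label{eq:Ex}
E_ix-(-1)^{p(i)p(x)}xE_i=\frac{K_i\bar e_i(x)-K_i^{-1}e_i(x)}{q-q^{-1}}\qquad(x\in\Um).
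\end{equation}
By the triangular decomposition, this defines linear operators $e_i,\bar e_i$ on $\Um$.
They satisfy $e_i(F_j)=\bar e_i(F_j)=\delta_{ij}$ and
\begin{equation}\label{eq:leibniz}
\begin{aligned}
e_i(xy)&=e_i(x)y+(-1)^{p(i)p(x)}q^{(\alpha_i,|x|)}x\,e_i(y),\\
\bar e_i(xy)&=\bar e_i(x)y+(-1)^{p(i)p(x)}q^{-(\alpha_i,|x|)}x\,\bar e_i(y).
\end{aligned}
\end{equation}
In particular, their kernels are subalgebras.

\subsection{Highest weight modules}
We identify the Verma module of highest weight $\lambda$ with $\Um$, and write $V(\lambda)$
for its simple quotient. For $\lambda\in P^+$, the Kac module $K(\lambda)$ is induced from
the simple $\UU_q(\gl(m)\oplus\gl(1))$-module of highest weight $\lambda$, on which $E_m$
acts by zero. It is finite-dimensional. For $i<m$, the vector $F_i^{\lambda_i+1}$ of the
Verma module is killed by all the $E_j$. Hence the usual presentation of the simple
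$\UU_q(\gl(m))$-modules and transitivity of induction give
\[
K(\lambda)=\Um\Big/\sum_{i<m}\Um F_i^{\lambda_i+1}.
\]
If $\lambda\in P^{++}$, then $F_m^{\lambda_m+1}$ is also killed by all the $E_j$; it is zero
unless $\lambda_m=0$. We thus have a $\UU$-module
\[
W(\lambda)=\Um\Big/\sum_{i\in I}\Um F_i^{\lambda_i+1}.
\]
We prove in Corollary \ref{cor:simple} that $W(\lambda)=V(\lambda)$. Both quotients inherit
the bar involution. A module is \emph{polynomial} if all its weights are, so a
finite-dimensional simple polynomial module is some $V(\lambda)$ with $\lambda\in P^{++}$.

\subsection{Crystal bases}\label{subsec:crystaldef}
Every $x\in\Um$ can be written uniquely as $\sum_nF_i^{(n)}x_n$ with $e_i(x_n)=0$, where
$n\leq1$ if $i=m$; this is reproved in Lemma \ref{lem:kash}. The Kashiwara operators are
\[
\te_ix=\sum_{n\geq1}F_i^{(n-1)}x_n,\qquad \tf_ix=\sum_{n\geq0}F_i^{(n+1)}x_n.
\]
Thus $\te_m=e_m$ and $\tf_mx=F_mx$.

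On $K(\lambda)$ and $W(\lambda)$, the operators with $i<m$ are defined by the same formulas,
with $\ker E_i$ in place of $\ker e_i$, and $\tf_m$ is the action of $F_m$. On $K(\lambda)$
we follow \cite{Kw} and let $\te_m$ be induced by $e_m$; this makes sense because
$e_m(xF_i^n)=e_m(x)F_i^n$ for $i<m$. On $W(\lambda)$ we follow \cite{BKK} and set
$\te_m=q^{-1}K_mE_m$.

\begin{dfn}
A \emph{crystal basis} of one of these spaces is a pair $(L,B)$ with the following
properties. First, $L$ is a weight-graded $\cA$-lattice stable under all $\te_i$ and
$\tf_i$. Second, $B$ is a $\Q$-basis of $L/qL$ consisting of weight vectors, and
$B\cup\set0$ is stable under all $\te_i$ and $\tf_i$. Third, for $b,b'\in B$ we have
$\tf_ib=b'$ if and only if $\te_ib'=b$.
\end{dfn}

In all of these spaces the weight determines the parity, so the latter needs no separate
attention.

\section{Root vectors and PBW bases}\label{sec:PBW}

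We now attach a PBW basis of $\Um$ to each reduced word for the longest element of the
symmetric group $S_{m+1}$, and compare these bases modulo $q$.

\subsection{Recollections in type $A$}\label{subsec:typeA}
Let $\ff=\UU_q^-(\fsl(m+1))$. It is presented by \eqref{eq:serre} with $F_m^2=0$ replaced by
$S(F_m,F_{m-1})=0$, or omitted if $m=1$.

A total order $\prec$ on $\Phi^+$ is \emph{convex} if $\gamma+\delta$ lies between $\gamma$
and $\delta$ whenever all three are positive roots. Convex orders
$\beta_1\prec\cdots\prec\beta_N$ correspond bijectively to reduced words
$s_{i_1}\cdots s_{i_N}$ for the longest element of $S_{m+1}$, by
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ \cite{Pa}. In particular, each simple root
comes first in some convex order, and any two convex orders are joined by a sequence of
braid moves. A \emph{short move} exchanges two consecutive roots that are orthogonal in type
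$A_m$. A \emph{long move} reverses three consecutive roots $\gamma,\gamma+\delta,\delta$.

Let $T_i$ be the automorphism $T''_{i,1}$ of $\UU_q(\fsl(m+1))$ in \cite{Lu2}. Lusztig's root
vectors are $F_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(F_{i_k})$. The $T_i$ satisfy the braid
relations. Moreover $T_i(F_j)=F_j$ for $|i-j|>1$, while $T_i(F_j)=[F_j,F_i]_q$ and
$T_iT_j(F_i)=F_j$ for $|i-j|=1$. The following consequences are standard; see
\cite[Chapters 37, 39, 40]{Lu2} or \cite[\S3]{Tin}.

\begin{prop}\label{prop:typeA}
For every convex order, $F_\beta$ is an element of $\ff$ of weight $-\beta$, and
$F_{\alpha_i}=F_i$. Moreover:
\begin{enumerate}
\item A move changes no root vector, except that of the middle root of a long move.
\item The two root vectors exchanged in a short move commute.
\item If $\gamma\prec\gamma+\delta\prec\delta$ are consecutive, then
$F_{\gamma+\delta}=[F_\delta,F_\gamma]_q$ and
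$S(F_\gamma,F_\delta)=S(F_\delta,F_\gamma)=0$.
\end{enumerate}
\end{prop}

Call two families of elements of an algebra \emph{equivalent} if they have the same
$\Z[q]$-span $\cL$ and the same image in $\cL/q\cL$. Equivalence is preserved by taking
unions, and by multiplying on the left and right by fixed elements. We need the following
computation in $\fsl(3)$; see \cite[41.1.4, 42.1.5]{Lu2} or \cite[\S4]{Tin}.

\begin{lem}\label{lem:even}
If $S(X,Y)=S(Y,X)=0$, then the families $\{X^{(a)}[Y,X]_q^{(b)}Y^{(c)}\}$ and
$\{Y^{(a)}[X,Y]_q^{(b)}X^{(c)}\}$, where $a,b,c\geq0$, are equivalent.
\end{lem}

Lastly, we use two facts about $\Vm=\UU_q^-(\fsl(m))$. For the first, see \cite{Lu1} or
\cite[\S\S3--5]{Tin}; for the second, see \cite[\S3.4]{Ka}.

\begin{prop}\label{prop:slm}
\begin{enumerate}
\item For a convex order in type $A_{m-1}$, the ordered products of divided powers of root
vectors form an $\bbA$-basis of the integral form of $\Vm$. For a suitable ordering of this
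basis, the bar involution is unitriangular on each weight space.
\item An element of $\Vm$ killed by $e_1,\ldots,e_{m-1}$ is a scalar.
\end{enumerate}
\end{prop}

\subsection{Transfer to the superalgebra}
Grade the free algebra on $F_1,\ldots,F_m$ by the degree in $F_m$. The defining relations of
$\ff$ and $\Um$ are homogeneous, and those of degree at most one are the same. Hence the two
ideals of relations agree in degrees zero and one:
\begin{equation}\label{eq:transfer}
\textit{an identity of degree at most one in $F_m$ holds in $\ff$ if and only if it holds in $\Um$.}
\end{equation}
In particular, the degree zero part of $\Um$ is $\Vm$.

Since $\alpha_m$ occurs at most once in a root, \emph{we regard the $F_\beta$ as elements of
$\Um$ from now on}. Two odd roots are never orthogonal in type $A_m$, and their sum is never
a root. So by \eqref{eq:transfer}, Proposition \ref{prop:typeA} holds in $\Um$, provided we
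drop the relation $S(Y,X)=0$ when $Y$ is odd. The relation $Y^2=0$ will take its place.

\begin{lem}\label{lem:odd}
Suppose that $S(X,Y)=0$ and $Y^2=0$. Put $Z=[Y,X]_q$ and $Z'=[X,Y]_q$. Then
$Z^2=(Z')^2=0$. Furthermore, the families $\{X^{(n)}Z^sY^t\}$ and $\{Y^t(Z')^sX^{(n)}\}$,
where $n\geq0$ and $s,t\in\set{0,1}$, are both equivalent to
\begin{equation}\label{eq:ranktwo}
\set{X^{(n)},\ X^{(n)}Y,\ YX^{(n+1)},\ YX^{(n+1)}Y\mid n\geq0}.
\end{equation}
\end{lem}

\begin{proof}
The two hypotheses give $ZX=q^{-1}XZ$ and $ZY=-q^{-1}YZ$, respectively. Therefore
$Z^2=Z(YX-qXY)=-q^{-2}Z^2$, and so $Z^2=0$. From $YX=Z+qXY$ we get by induction
\[
YX^{(n+1)}=X^{(n)}Z+q^{n+1}X^{(n+1)}Y,\qquad\text{hence}\qquad YX^{(n+1)}Y=X^{(n)}ZY.
\]
This proves the claims involving $Z$. Reversing all products preserves the hypotheses and
the set \eqref{eq:ranktwo}, and yields the claims involving $Z'$.
\end{proof}

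\subsection{A formula for the root vectors}
Fix a root $\beta=[a,b]$ and a sequence of signs $\sigma=(\sigma_a,\ldots,\sigma_{b-1})$. Let
$M_\sigma$ be the product of $F_a,\ldots,F_b$, each taken once, in which $F_k$ stands to the
left of $F_{k+1}$ exactly when $\sigma_k=+$. This is well defined, as the remaining pairs of
generators commute. Put
\[
R_\sigma=\sum_{\sigma'}(-q)^{\#\set{k\,\mid\,\sigma'_k=\sigma_k}}M_{\sigma'},
\]
where $\sigma'$ runs over all such sequences. Let $a\leq k<b$, and let $R'$ and $R''$ be the
elements attached to the restrictions of $\sigma$ to $[a,k]$ and $[k+1,b]$. Splitting the
sum according to $\sigma'_k$ gives
\begin{equation}\label{eq:cut}
R_\sigma=[R'',R']_q\quad\text{if }\sigma_k=+,\qquad\qquad
R_\sigma=[R',R'']_q\quad\text{if }\sigma_k=-.
\end{equation}
Given a convex order, define $\sigma(\beta)$ by letting $\sigma_k(\beta)=+$ exactly when
$[a,k]\prec[k+1,b]$. By convexity,
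\begin{equation}\label{eq:signs}
\sigma_k(\beta)=+\iff[a,k]\prec\beta\iff\beta\prec[k+1,b].
\end{equation}

\begin{prop}\label{prop:roots}
For every convex order and every $\beta=[a,b]\in\Phi^+$, the following hold in $\Um$.
\begin{enumerate}
\item $F_\beta=R_{\sigma(\beta)}$.
\item If $\beta$ is odd, then $F_\beta^2=0$.
\item If $\alpha_i\prec\beta$, then $e_i(F_\beta)=0$.
\item $\tau(F_\beta)$ is the root vector of $\beta$ for the opposite order.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1) and (2) for all orders at once, by induction on the height of $\beta$. They are
clear for simple roots, so let $a<b$. Neither $F_\beta$ nor $\sigma(\beta)$ changes under a
move, unless it is a long move with middle root $\beta$. In a sequence of moves leading to
the opposite order, $\sigma(\beta)$ must change. Stopping just before the first long move
with middle root $\beta$, we may assume that $[a,k]$ and $[k+1,b]$ are the two neighbors of
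$\beta$, for some $k$.

Any other root now compares to these two as it does to $\beta$. By \eqref{eq:signs},
$\sigma([a,k])$ and $\sigma([k+1,b])$ are therefore the restrictions of $\sigma(\beta)$. So
(1) follows from Proposition \ref{prop:typeA}(3), the induction hypothesis, and
\eqref{eq:cut}. If $\beta$ is odd, then $X=F_{[a,k]}$ and $Y=F_{[k+1,m]}$ satisfy $S(X,Y)=0$,
and $Y^2=0$ by induction. As $F_\beta$ is $[Y,X]_q$ or $[X,Y]_q$, Lemma \ref{lem:odd}
gives (2).

For (3), we may assume $a\leq i\leq b$. We claim that $[a,i]\prec\beta$ or $[i,b]\prec\beta$.
This is the hypothesis if $i=a$ or $i=b$. If $a<i<b$ and $\beta\prec[i,b]$, then $[a,i-1]$
and $\alpha_i$ both precede $\beta$, and hence so does their sum $[a,i]$. This proves the
claim, which says that $\sigma_i(\beta)=+$ or $\sigma_{i-1}(\beta)=-$.

By (1) and \eqref{eq:cut}, $F_\beta$ then lies in the subalgebra generated by the $F_j$ with
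$j\neq i$ and one element $[R,F_i]_q$, where $R$ has weight $-[i+1,b]$ or $-[a,i-1]$,
respectively. Here $(\alpha_i,|R|)=1$, and $R$ and $F_i$ are not both odd. Thus
$e_i([R,F_i]_q)=qR-qR=0$, which proves (3).

Finally, (4) follows from (1), because $\tau(R_\sigma)=R_{-\sigma}$.
\end{proof}

\subsection{The standard order}
Order the roots $[a,b]$ first by $b$ and then by $a$. This \emph{standard order} is convex,
and all of its signs are $+$. The even roots come first, and their vectors are those of the
standard order in type $A_{m-1}$. The odd root vectors $y_a=F_{[a,m]}$ satisfy
\begin{equation}\label{eq:y}
y_m=F_m,\qquad y_a=y_{a+1}F_a-qF_ay_{a+1}\quad(a<m).
\end{equation}
For $\chi=\set{a_1<\cdots<a_r}\subset I$, put $y_\chi=y_{a_1}\cdots y_{a_r}$. Different
subsets $\chi$ give different weights. Let $J=\sum_{i<m}F_i\Um$, a bar-stable right ideal.

\begin{lem}\label{lem:y}
For every $\chi\subset I$, we have $y_\chi\neq0$ and $\overline{y_\chi}-y_\chi\in J$.
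\end{lem}

\begin{proof}
We argue by induction on $|\chi|$, the empty set being trivial. Let $a=\max\chi$ and
$\chi'=\chi\setminus\set a$, so that $y_\chi=y_{\chi'}y_a$.

Put $y_{m+1}=1$. Then $\bar e_c(y_c)$ is a nonzero multiple of $y_{c+1}$, and
$\bar e_i(y_c)=0$ for $i\neq c$. This follows from \eqref{eq:leibniz} and \eqref{eq:y} by
descending induction on $c$. Indeed, for $c<m$ we have $\bar e_c(y_c)=(q^{-1}-q)y_{c+1}$,
while $\bar e_{c+1}(y_c)$ is a multiple of $y_{c+2}F_c-F_cy_{c+2}=0$, and the other
$\bar e_i$ kill both $F_c$ and $y_{c+1}$. Consequently
$\bar e_m\cdots\bar e_{a+1}\bar e_a(y_\chi)$ is a nonzero multiple of $y_{\chi'}$, and so
$y_\chi\neq0$.

Next, $F_i$ commutes with $y_c$ whenever $c<i<m$. To see this, note that $\alpha_i$ is
directly followed in the standard order by $[1,i+1],\ldots,[i-1,i+1]$, and can be carried
past them by short moves. So $F_i$ commutes with $F_{[c,i+1]}$. This element is $y_c$ if
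$i+1=m$. Otherwise $y_c=[y_{i+2},F_{[c,i+1]}]_q$ by \eqref{eq:cut}, and $F_i$ commutes with
$y_{i+2}$ by \eqref{eq:serre}.

By \eqref{eq:y}, we have $y_a\in F_mF_{m-1}\cdots F_a+\sum_{a\leq i<m}F_i\Um$. Each $F_i$ in
this sum commutes with $y_{\chi'}$, so $y_\chi\equiv y_{\chi'}F_m\cdots F_a$ modulo $J$. By
induction, the right side is bar-invariant modulo $J$.
\end{proof}

\subsection{The PBW bases}
For a convex order $\beta_1\prec\cdots\prec\beta_N$, let $\BB_\prec$ be the family of
\emph{PBW monomials}
\[
F_{\beta_1}^{(a_1)}\cdots F_{\beta_N}^{(a_N)},\qquad a_k\geq0,\quad
a_k\leq1\text{ if $\beta_k$ is odd}.
\]

\begin{thm}\label{thm:PBW}
The families $\BB_\prec$ are all equivalent, and each is an $\bbA$-basis of $\UA$.
\end{thm}

\begin{proof}
A short move does not change the monomials. A long move affects only three consecutive
factors. To these we apply Lemma \ref{lem:even} if the middle root is even, and Lemma
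\ref{lem:odd} with Proposition \ref{prop:roots}(2) if it is odd. This proves the equivalence.

In particular, all the $\BB_\prec$ have the same $\bbA$-span. This span contains $1$.
Choosing an order that begins with $\alpha_i$, we see that it is stable under left
multiplication by $F_i^{(n)}$. So it contains $\UA$. For the standard order, the monomials
are the products $uy_\chi$ with $u$ a PBW monomial of $\Vm$, and these lie in $\UA$ by
Proposition \ref{prop:slm}(1) and \eqref{eq:y}. Hence the span is $\UA$.

The number of monomials of a given weight is finite and independent of the order. It thus
suffices to prove linear independence for the standard order. Suppose that
$\sum_\chi u_\chi y_\chi=0$ is a weight-homogeneous relation, with $u_\chi\in\Vm$ not all
zero. The $u_\chi$ have distinct weights. Choose a nonzero $u_\psi$ of largest height. By
Proposition \ref{prop:slm}(2), some product of operators $e_i$ with $i<m$ takes $u_\psi$ to a
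nonzero scalar. This product kills the other $u_\chi$ for weight reasons. By Proposition
\ref{prop:roots}(3), we have $e_i(uy_\chi)=e_i(u)y_\chi$ for $i<m$. Applying the product to
the relation therefore gives $y_\psi=0$, contrary to Lemma \ref{lem:y}.
\end{proof}

\section{The canonical basis and the crystal $B(\infty)$}\label{sec:crystal}

By Theorem \ref{thm:PBW}, the lattice $\cL=\Z[q]\BB_\prec$ and the image $B$ of $\BB_\prec$
in $\cL/q\cL$ do not depend on $\prec$. We put $L=\cA\cL$, and regard $B$ also as a basis of
$L/qL$. We first lift $B$ to a bar-invariant basis, and then identify $(L,B)$ with
$(L(\infty),B(\infty))$.

\subsection{Bar-invariant lifts}

\begin{prop}\label{prop:G}
Each $b\in B$ has a unique bar-invariant lift $G(b)\in\cL$. The set $\cB=G(B)$ is a
$\Z[q]$-basis of $\cL$ consisting of weight vectors. Both $\cL$ and $\cB$ are stable
under $\tau$.
\end{prop}

\begin{proof}
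Use the standard order. We have $J=\bigoplus_\psi\bigl(\sum_{i<m}F_i\Vm\bigr)y_\psi$. So
Lemma \ref{lem:y} shows that, for $u\in\Vm$,
\[
\overline{uy_\chi}\in\overline{u}\,y_\chi+\sum_\psi\Vm y_\psi,
\]
where only those $y_\psi$ of smaller height than $y_\chi$ occur. Order the monomials
$uy_\chi$ of a given weight first by the height of $y_\chi$, and then as in Proposition
\ref{prop:slm}(1). The matrix of the bar involution is then unitriangular, and its entries
lie in $\bbA$ by Theorem \ref{thm:PBW}. In this situation Lusztig's lemma \cite[24.2.1]{Lu2}
provides a bar-invariant basis whose transition matrix is unitriangular, with off-diagonal
entries in $q\Z[q]$. This is the required basis.

A bar-invariant element of $q\cL$ has bar-invariant coordinates in $q\Z[q]$ with respect to
this basis, so it is zero. This gives uniqueness. By Proposition \ref{prop:roots}(4), $\tau$
takes $\BB_\prec$ to the PBW basis of the opposite order. It therefore preserves $\cL$ and
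$B$, and by uniqueness it preserves $\cB$.
\end{proof}

We extend $G$ linearly; in particular, $G(0)=0$.

\subsection{Kashiwara operators and one-sided ideals}

\begin{lem}\label{lem:kash}
Suppose that $\prec$ begins with $\alpha_i$. Then $\tf_i$ and $\te_i$ act on $\BB_\prec$ by
raising and lowering the first exponent by one, with result zero if the new exponent is not
allowed. Hence $(L,B)$ is a crystal basis of $\Um$.
\end{lem}

\begin{proof}
Let $H$ be the span of the monomials with $a_1=0$. Then $\Um=\bigoplus_nF_i^{(n)}H$, where
$n\leq1$ if $i=m$, and each of these $F_i^{(n)}$ is injective on $H$. By Proposition
\ref{prop:roots}(3), $e_i$ kills $H$. For $x\in H$ and allowed $n\geq1$, \eqref{eq:leibniz}
then gives $e_i(F_i^{(n)}x)=q^{1-n}F_i^{(n-1)}x$. Hence $H=\ker e_i$, and the decomposition
above is the one used in Section \ref{subsec:crystaldef}. This proves the first claim. The
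second follows because $(L,B)$ is independent of the order.
\end{proof}

For $b\in B$, let $\ve_i(b)=\max\set{n\mid\te_i^nb\neq0}$. This is the first exponent of $b$
in any order beginning with $\alpha_i$.

\begin{prop}\label{prop:ideals}
Let $i\in I$ and $n\geq0$.
\begin{enumerate}
\item The $G(b)$ with $\ve_i(b)\geq n$ form a basis of $F_i^n\Um$.
\item If $\ve_i(b_0)=0$, then $F_i^{(n)}G(b_0)\equiv G(\tf_i^nb_0)$ modulo $F_i^{n+1}\Um$.
\item The left ideal $\Um F_i^n$ is spanned by a subset of $\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an order beginning with $\alpha_i$, and let $P(b)$ be the PBW monomial lifting $b$.
The $P(b)$ with $\ve_i(b)\geq n$ form a basis of $F_i^n\Um$. We prove (1) and (2) in a fixed
weight space by descending induction on $n$. There is nothing to prove when this weight
space meets $F_i^n\Um$ trivially.

Let $\ve_i(b)=n$ and $b_0=\te_i^nb$. Left multiplication by $F_i^{(n)}$ takes $P(b')$ to
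$P(\tf_i^nb')$ if $\ve_i(b')=0$, and into $\UA\cap F_i^{n+1}\Um$ otherwise. In our weight
space, this intersection is the $\bbA$-span of the $G(b')$ with $\ve_i(b')>n$, by induction
and because $\cB$ is an $\bbA$-basis of $\UA$. As $G(b_0)\in P(b_0)+q\cL$, we obtain
\[
F_i^{(n)}G(b_0)-\sum_{\ve_i(b')>n}c_{b'}G(b')\in P(b)+q\cL
\]
for some $c_{b'}\in\bbA$. After changing each $c_{b'}$ by an element of $q\Z[q]$, we may
assume that it is bar-invariant. The left side is then $G(b)$, by uniqueness. This proves
(2) and shows that $G(b)\in F_i^n\Um$. Now (1) follows by counting dimensions, and (3)
follows from (1) by applying $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem A, parts (1) and (2)]
If $b\neq1$, then $G(b)$ has nonzero weight and so lies in $\sum_iF_i\Um$. By Proposition
\ref{prop:ideals}(1), $\ve_i(b)>0$ for some $i$. By induction on height, every $b\in B$
therefore has the form $\tf_{i_1}\cdots\tf_{i_r}1$. Since $L(\infty)\subset L$ by Lemma
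\ref{lem:kash}, Nakayama's lemma in each weight space gives $L(\infty)=L$, and then
$B(\infty)=B$. This proves (1).

The set $\cB$ is a basis of $\UA$ over $\bbA$, of $L$ over $\cA$, and of $\overline L$ over
$\overline\cA$. Since $\bbA\cap\cA\cap\overline\cA=\Z$, we get
$\UA\cap L\cap\overline L=\Z\cB$. This proves (2).
\end{proof}

\subsection{Comparison with the Lyndon bases}
Fix a total order $<$ on $I$. We recall the PBW basis of \cite[\S\S4--5]{CHW}, which follows
Leclerc's construction \cite{Le}, in the form used in \cite[\S4.4]{Cl}. Each positive root
$\beta$ has a dominant Lyndon word $\ell(\beta)$. The roots are ordered by comparing these
words lexicographically, a proper prefix being smaller.

In our case no letter of $\ell(\beta)$ is repeated. Such a word is Lyndon if and only if it
begins with its least letter. It is dominant if and only if it is the largest word in its
commutation class. So $\ell(\beta)$ is built as follows: start with the least letter of
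$\beta$, and repeatedly append the largest unused letter of $\beta$ that is adjacent in the
Dynkin diagram to a used one. If $\beta$ is not simple, the co-standard factorization is
$\ell(\beta)=\ell(\gamma)j$ with $j$ a single letter. The root vectors are then defined by
\begin{equation}\label{eq:lyndon}
F_{<,\alpha_i}=F_i,\qquad F_{<,\beta}=[F_j,F_{<,\gamma}]_q.
\end{equation}
The PBW basis $\BB(<)$ consists of the increasing products of their divided powers, with
exponent at most one for odd roots. The basis $\cB(<)$ consists of bar-invariant elements
congruent to those of $\BB(<)$ modulo $q\Z[q]\BB(<)$.

\begin{proof}[Proof of Theorem B]
Let $\beta=\gamma+\delta$ be a sum of two positive roots, where $\gamma$ contains the least
letter $k$ of $\beta$. Comparing first letters gives $\ell(\beta)<\ell(\delta)$. The words
$\ell(\gamma)$ and $\ell(\beta)$ agree until the latter first uses a letter of $\delta$. At
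that point $\ell(\gamma)$ either has ended or uses a smaller letter. So
$\ell(\gamma)<\ell(\beta)<\ell(\delta)$, and the lexicographic order $\prec$ is convex.

The same inequalities show that $\sigma_t(\beta)=+$ exactly when $t\geq k$. Since $k$ is also
the least letter of $\gamma$, the signs $\sigma(\gamma)$ are the restriction of
$\sigma(\beta)$. Taking $\delta=\alpha_j$, we see from Proposition \ref{prop:roots}(1) and
\eqref{eq:cut} that our root vectors satisfy the recursion \eqref{eq:lyndon}. Hence
$\BB(<)=\BB_\prec$, and $\cB(<)=\cB$ by the uniqueness in Proposition \ref{prop:G}.
\end{proof}

\section{Descent to modules}\label{sec:modules}

Throughout this section, $M$ is either $K(\lambda)$ with $\lambda\in P^+$ or $W(\lambda)$
with $\lambda\in P^{++}$, and $v\in M$ is the image of $1$. We show that $\cB$ induces a basis
and a crystal basis of $M$, and deduce that $W(\lambda)$ is simple.

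\subsection{The induced basis}
By Proposition \ref{prop:ideals}(3), the kernel of $\Um\to M$ is spanned by a subset of
$\cB$. Put
\[
g(b)=G(b)v,\qquad B_M=\set{b\in B\mid g(b)\neq0},\qquad L_M=Lv.
\]
Then the $g(b)$ with $b\in B_M$ are distinct and bar-invariant, and
\begin{equation}\label{eq:basis}
M=\bigoplus_{b\in B_M}\Qq g(b),\qquad L_M=\bigoplus_{b\in B_M}\cA g(b),\qquad
\UA v=\bigoplus_{b\in B_M}\bbA g(b).
\end{equation}

\subsection{Compatibility with the Kashiwara operators}
We shall prove that, for all $i\in I$ and $b\in B_M$,
\begin{equation}\label{eq:compat}
\begin{gathered}
\tf_ig(b)\equiv g(\tf_ib)\quad\text{and}\quad\te_ig(b)\equiv g(\te_ib)\pmod{qL_M},\\
\te_ib\in B_M\cup\set0.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:evenmod}
The assertions \eqref{eq:compat} hold for $i<m$.
\end{lem}

\begin{proof}
We drop the index $i$ from $F_i$, $\te_i$, $\tf_i$ and $\ve_i$. By Proposition
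\ref{prop:ideals}(1), $F^nM$ is spanned by the $g(b)$ with $\ve(b)\geq n$.

\emph{Step 1: a rescaling of $F$.} Define $D$ on $F\Um$ by $DG(b)=[\ve(b)]^{-1}G(b)$. It
descends to $FM$. Since $[n]/[k]\in\cA$ for $k\geq n\geq1$, the operator $[n]D$ preserves
$qL\cap F^n\Um$ and $qL_M\cap F^nM$.

Let $P(b)$ be as in the proof of Proposition \ref{prop:ideals}, and let $n=\ve(b)$. Then
$FP(b)=[n+1]P(\tf b)$, and $P(\tf b)-G(\tf b)\in qL\cap F^{n+1}\Um$. So
$DFP(b)\equiv G(\tf b)$ modulo $qL$. Thus $DF$ preserves $L$ and induces $\tf$ on $L/qL$.
Passing to $M$, we find that $DF$ preserves $L_M$ and
\begin{equation}\label{eq:DF}
DFg(b)\equiv g(\tf b)\pmod{qL_M}.
\end{equation}

\emph{Step 2: the strings in $B_M$.} As $M$ is a finite-dimensional $\UU_q(\fsl(2))$-module,
we have $M=\bigoplus_kF^{(k)}\ker E_i$. Let $\ve(b_0)=0$ and $b_n=\tf^nb_0$. Let $w$ be the
component of $g(b_0)$ in $\ker E_i$, and put $d=\ang{h_i,\lambda+|b_0|}$. By Proposition
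\ref{prop:ideals}(2),
\[
r_n:=F^{(n)}w-g(b_n)\in F^{n+1}M.
\]
Each of $F^{(n)}w$ and $g(b_n)$ lies in $F^{n+1}M$ only if it is zero, so they vanish
together. Therefore $b_n\in B_M$ if and only if $b_0\in B_M$ and $n\leq d$. This shows that
$\te B_M\subset B_M\cup\set0$. As $\ang{h_i,\lambda+|b_n|}+n=d-n$, it also shows that
\begin{equation}\label{eq:survive}
b\in B_M\ \text{ and }\ \ang{h_i,\lambda+|b|}+\ve(b)>0\quad\Longrightarrow\quad\tf b\in B_M.
\end{equation}

\emph{Step 3: $r_n\in qL_M$.} Let $b_0\in B_M$. We use descending induction on $n$, starting
from $r_{d+1}=0$. For $0\leq n\leq d$, Step 1 and the induction hypothesis give
\[
DFr_n=[n+1]Dr_{n+1}+\bigl(g(b_{n+1})-DFg(b_n)\bigr)\in qL_M.
\]
Now $r_n$ is a linear combination of vectors $g(b)$ with $b\in B_M$, $\ve(b)>n$ and
$\ang{h_i,\lambda+|b|}=d-2n$. By \eqref{eq:survive}, $\tf$ maps these $b$ injectively into
$B_M$. If $r_n\neq0$, write $r_n=q^sr$ with $r\in L_M\setminus qL_M$. Then
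$DFr\in L_M\setminus qL_M$ by \eqref{eq:DF}, and so $s\geq1$, as required.

Let $b_0$ range over the elements of $B_M$ with $\ve(b_0)=0$, and let $0\leq n\leq d$. By
Step 3 and Nakayama's lemma, the vectors $F^{(n)}w$ form an $\cA$-basis of $L_M$, congruent to
the basis $g(b_n)$ modulo $qL_M$. By definition, $\tf$ and $\te$ act on the $F^{(n)}w$ by
raising and lowering $n$. This proves the lemma.
\end{proof}

\begin{lem}\label{lem:oddmod}
The assertions \eqref{eq:compat} hold for $i=m$.
\end{lem}

\begin{proof}
Since $F_m^2=0$, Proposition \ref{prop:ideals} gives $F_mG(b)=G(\tf_mb)$ for every $b\in B$.
This proves the first congruence, and also that $\te_mB_M\subset B_M\cup\set0$. On
$K(\lambda)$, the operator $\te_m$ is induced from that on $\Um$, so the second congruence is
immediate.

Let $M=W(\lambda)$ and $x=G(b)$ with $b\in B_M$. Put $d=(\alpha_m,|x|)$. This is the number
of factors $F_{m-1}$ in a monomial of weight $|x|$, so $d\geq0$. Because
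$(\alpha_m,\alpha_m)=0$, applying \eqref{eq:leibniz} to a monomial shows that
$\bar e_m(x)=(-1)^{p(x)+1}q^{-d}\tau e_m\tau(x)$. Hence \eqref{eq:Ex} gives
\[
\te_m(xv)=q^{-1}K_mE_mxv=\frac{e_m(x)+(-1)^{p(x)}q^{2\lambda_m+d}\,\tau e_m\tau(x)}{1-q^2}\,v.
\]
Both $e_m$ and $\tau$ preserve $L$. If $2\lambda_m+d>0$, the right side is therefore
congruent to $e_m(x)v$, and so to $g(\te_mb)$, modulo $qL_M$.

Suppose instead that $\lambda_m=d=0$. Then $F_mv=0$, and $F_m$ commutes with every generator
occurring in weight $|x|$. Since $xv\neq0$, the generator $F_m$ cannot occur in this weight.
So $\te_m(xv)$ and $\te_mb$ are both zero.
\end{proof}

\subsection{Simplicity and the end of the proof}

\begin{cor}\label{cor:simple}
For $\lambda\in P^{++}$, the module $W(\lambda)$ is simple, and hence equal to $V(\lambda)$.
\end{cor}

\begin{proof}
A nonzero submodule of $M=W(\lambda)$ contains a nonzero weight vector $u$ killed by all the
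$E_i$, and hence by all the $\te_i$. Rescale $u$ to lie in $L_M\setminus qL_M$, and write
$u\equiv\sum_{b\in B_M}c_bg(b)$ modulo $qL_M$, with $c_b\in\Q$. Each $\te_i$ maps the elements
of $B_M$ that it does not kill injectively into $B_M$. So \eqref{eq:compat} shows that
$c_b\neq0$ only if $\te_ib=0$ for all $i$, that is, only if $b=1$. Thus $u$ has weight
$\lambda$ and generates $M$.
\end{proof}

\begin{proof}[Proof of Theorem A, part (3)]
By Corollary \ref{cor:simple}, the modules in the theorem are those of this section. The
assertion about the bar-invariant basis is therefore \eqref{eq:basis}.

By \eqref{eq:compat}, $L_M$ and the classes of the $g(b)$ for $b\in B_M$ form a crystal basis
of $M$. Repeated application of operators $\te_i$ takes any $b\in B_M$ to $1$ without leaving
$B_M$. So $g(b)\equiv\tf_{i_1}\cdots\tf_{i_r}v$ modulo $qL_M$ for suitable indices. By
Nakayama's lemma, our crystal basis is the one generated from $v$ by the Kashiwara operators.
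This is the crystal basis of \cite{Kw} or \cite{BKK}, where it is taken together with its
negative. Lastly, \eqref{eq:basis} gives
\[
\UA v\cap L_M\cap\overline{L_M}=\bigoplus_{b\in B_M}\Z g(b),
\]
so the $g(b)$ are its globalization.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Modules for quantum $\gl(2|1)$}
Take $X=F_1$ and $Y=F_2$. The family \eqref{eq:ranktwo} is bar-invariant and equivalent to a
PBW basis, so it is $\cB$. Let $\lambda\in P^+$ with $\lambda_1=n$. Discarding the elements
of $\Um F_1^{n+1}$ leaves the basis
\[
F_1^{(r)}v,\qquad F_2F_1^{(r)}v,\qquad F_1^{(r+1)}F_2v,\qquad F_2F_1^{(r+1)}F_2v
\qquad(0\leq r\leq n)
\]
of $K(\lambda)$. If $\lambda_2=0$, we also discard the elements of $\Um F_2$. The simple
module $V(\lambda)$ then has the basis consisting of $F_1^{(r)}v$ for $0\leq r\leq n$ and
$F_2F_1^{(r)}v$ for $1\leq r\leq n$. Compare \cite[\S8]{CHW}.

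\subsection{A nonstandard order for quantum $\gl(3|1)$}
The order $2<1<3$ on $I$ gives the Lyndon words $2<21<23<231<1<3$. For the highest root
$\beta$ we have $\sigma(\beta)=(-,+)$, and
\[
F_\beta=[F_1,[F_3,F_2]_q]_q=F_1F_3F_2-qF_1F_2F_3-qF_3F_2F_1+q^2F_2F_1F_3.
\]
Here the induction in Proposition \ref{prop:roots} proves $F_\beta^2=0$ by two applications
of Lemma \ref{lem:odd}, first to $(X,Y)=(F_2,F_3)$ and then to $(X,Y)=(F_1,[F_3,F_2]_q)$.

\end{document}
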